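\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\sse{\subseteq}
\def\mc{{\mathbb C}}
\def\mz{{\mathbb Z}}
\def\ce{{\mathcal E}}
\def\co{{\mathcal O}}
\def\cs{{\mathcal S}}
\def\gqmn{{\mathcal G}_q(m,n)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Unique factorisation in iterated skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Launois, Lenagan and Rigal showed that CGL extensions are unique
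factorisation rings in the sense of Chatters and Jordan. We prove that this
remains true without the torus action, without local nilpotence of the
derivations, and at roots of unity. An iterated $q$-skew polynomial extension
with triangular automorphisms is a unique factorisation ring, the only proviso
being that, in characteristic zero, the derivations with $q=1$ are locally
finite. None of these hypotheses can be omitted. The proof rests on the fact
that, in any iterated skew polynomial extension of a field, every reflexive
ideal is principal. We also determine exactly which CGL extensions are unique
factorisation domains. It follows from our results that quantum matrices and
quantum grassmannians are unique factorisation rings for every nonzero value
of the parameter.
\end{abstract}

\section*{Introduction}

Following Chatters and Jordan, \cite{cj}, a prime noetherian ring is called a
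{\em noetherian unique factorisation ring} (noetherian UFR) when each of its
nonzero prime ideals contains a nonzero prime ideal generated by a normal
element. Asking also that the ring and its height one prime factors be domains
leads to the {\em noetherian unique factorisation domains} (noetherian UFDs)
of Chatters, \cite{ch}. Extensions of the form $A[x;\sigma]$ and $A[x;\delta]$
are treated in \cite{cj}. For mixed extensions $A[x;\sigma,\delta]$, the basic
result is due to Launois, Lenagan and Rigal, \cite[Theorems 3.6 and 3.7]{llr}.
It concerns the algebras
\[
R=k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]
\]
known as {\em CGL extensions}. In these, $\sigma_j(x_i)=\lambda_{ji}x_i$ for
$i<j$, each $\delta_j$ is locally nilpotent,
$\sigma_j\delta_j=q_j\delta_j\sigma_j$ for a scalar $q_j$ which is not a root
of unity, and the $\sigma_j$ come from a suitable action of a torus on $R$.
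Every CGL extension is a noetherian UFR, and it is a noetherian UFD if the
group generated by the $\lambda_{ji}$ is torsionfree.

Torus actions have remained the main tool since then. They were used for
quantised coordinate rings of semisimple groups in \cite{ll}. Goodearl and
Yakimov, \cite{gy}, gave a general form of the passage from equivariant to
ordinary unique factorisation, and classified the homogeneous prime elements
of CGL extensions. Beyond this setting, particular families have been analysed
directly; notably, Launois and Lopes, \cite{llo}, found which generalized
down-up algebras are noetherian UFRs. Cauchon's deleting derivations theory,
\cite{c}, on which \cite{llr} depends, has been adapted to roots of unity in
\cite{h,llro}. However, we know of no general unique factorisation theorem for
mixed extensions which dispenses with the torus or allows the $q_j$ to be
roots of unity.

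Our aim is to prove such a theorem. We show, in Theorem~\ref{main}, that $R$
is a noetherian UFR, over any field $k$, provided that the following hold for
each $j$:
\begin{itemize}
\item[(a)] $\sigma_j(x_i)\in k^*x_i+k\langle x_1,\dots,x_{i-1}\rangle$ for all
$i<j$;
\item[(b)] $\sigma_j\delta_j=q_j\delta_j\sigma_j$ for some $q_j\in k^*$;
\item[(c)] if $q_j=1$ and $k$ has characteristic zero, then $\delta_j$ is
locally finite.
\end{itemize}
Examples show that each condition is needed. We also replace the torsionfree
hypothesis of \cite{llr} by an exact criterion. A CGL extension is a
noetherian UFD if and only if the rows of the matrix $(\lambda_{ji})$ generate
a torsionfree subgroup of $(k^*)^n$. Here too, the torus and local nilpotence
are superfluous (Theorem~\ref{ufd}).

The method is to divide unique factorisation into two assertions: reflexive
ideals are principal, and nonzero ideals contain nonzero normal elements. The
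first is essentially the notion of unique factorisation studied by Abbasi,
Kobayashi, Marubayashi and Ueda, \cite{akmu}. In Section 1 we show that it
passes from $A$ to $A[x;\sigma,\delta]$ for every automorphism $\sigma$ and
every $\sigma$-derivation $\delta$. In particular, every iterated skew
polynomial extension of a field which satisfies a polynomial identity is a
noetherian UFR. The unmixed cases go back to \cite{akmu}, and the
corresponding theorem for maximal orders is due to Chamarie, \cite{cha}.
Criteria for an individual ideal meeting $A$ in zero to be principal are given
by Cortes and Ferrero, \cite{cf}, and, for commutative $A$, by Ait Mohamed,
\cite{am}.

The second assertion occupies Sections 2 and 3. In place of deleting
derivations, we prove that $\delta_j$ becomes inner on the quotient division
ring whenever $q_j\neq1$. For algebras which localise to quantum tori, this
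point of view was developed by Jordan, \cite{j}. The main theorem is deduced
in Section 4, the UFD criterion is proved in Section 5, and the final section
treats quantum grassmannians.

Noetherian means left and right noetherian. In $A[x;\sigma,\delta]$, the map
$\sigma$ is always an automorphism and $xa=\sigma(a)x+\delta(a)$. The letter
$k$ stands for a field, and maps of $k$-algebras are $k$-linear. We use freely
the correspondence between the ideals of a noetherian ring and those of an Ore
localisation, \cite[2.1.16]{mr}. We also use the fact that a $\sigma$-stable
Ore set $\cs$ of regular elements of $A$ is an Ore set in
$A[x;\sigma,\delta]$, with localisation $(A\cs^{-1})[x;\sigma,\delta]$,
\cite[Lemma 1.4]{g1}.

\section{Reflexive ideals in skew polynomial extensions}

This section shows that the reflexive ideals of a skew polynomial extension
are principal whenever those of the coefficient ring are.

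Let $A$ be a prime noetherian ring, with Goldie quotient ring $Q(A)$. For a
unit $u$ of $Q(A)$, set $\tau_u(a)=uau^{-1}$. An ideal is {\em principal} if
it is generated by a normal element. A nonzero normal element of a prime ring
is regular. Hence, if $u$ is normal and lies outside a prime ideal $P$, then
$u$ is regular modulo $P$ and $\tau_u(P)\sse P$.

\begin{definition}{\rm
An ideal $I$ of $A$ is {\em left reflexive} if
$I=\{u\in Q(A)\mid uW\sse A\}$ for some subset $W$ of $Q(A)$. {\em Right
reflexive} ideals are defined symmetrically. A ring is {\em $v$-factorial} if
it is prime noetherian and each nonzero ideal which is left or right reflexive
is principal. An {\em atom} is a nonzero normal element $p$ such that $pA$ is
maximal among the proper principal ideals.}
\end{definition}

The first lemma is of a standard kind; compare \cite{akmu,cj} and
\cite[Lemma 1.5]{llr}.

\begin{lemma}\label{atoms}
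Let $A$ be $v$-factorial.\\
(i) Each nonzero normal element is a product of a unit and atoms.\\
(ii) Let $p$ be an atom and $L$ an ideal strictly containing $pA$. If
$u\in Q(A)$ and $uL\sse A$, then $u\in A$. Moreover, the nonzero principal
prime ideals are exactly the ideals generated by atoms.\\
(iii) If $a,b$ are nonzero normal elements, then $\tau_a(bA)=bA$.\\
(iv) $A$ is a noetherian UFR if and only if each nonzero prime ideal contains
a nonzero normal element. In that case, so does each nonzero ideal.
\end{lemma}

\begin{proof}
(i) A nonzero normal nonunit $a$ can be written $a=pb$, with $p$ an atom. Then
$b$ is normal and $Aa\subsetneq Ab$; so noetherian induction applies.

(ii) The set $W=\{u\in Q(A)\mid uL\sse A\}$ is an $A$-bimodule containing $1$.
Thus $\{v\in Q(A)\mid Wv\sse A\}$ is a right reflexive ideal containing $L$.
It is principal, so it equals $A$, and hence $W\sse A$. In particular, if $I$
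is an ideal with $IL\sse pA$, then $p^{-1}I\sse A$; so $pA$ is prime.
Conversely, a nonzero principal prime contains an atom, by (i), and so is
generated by that atom.

(iii) We may assume that $a$ and $b$ are atoms with $aA\neq bA$. Then $a$ lies
outside the prime $bA$, so that $\tau_a(bA)\sse bA$. Equality holds because
$\tau_a(b)$ is an atom.

(iv) A prime containing a nonzero normal element contains an atom, and each
nonzero proper ideal contains a product of nonzero primes.
\end{proof}

We will use the following fact several times. If $B$ is a simple ring, then
each nonzero ideal of $S=B[x;\sigma,\delta]$ has the form
\begin{equation}\label{monic}
Sf=fS,\quad\mbox{with $f$ monic and }fb=\sigma^{\deg f}(b)f
\mbox{ for all }b\in B.
\end{equation}
Indeed, simplicity provides a monic element $f$ of least degree in the ideal,
and the rest follows by minimality and division.

\begin{theorem}\label{vfact}
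If $A$ is $v$-factorial, then so is every skew polynomial extension
$R=A[x;\sigma,\delta]$.
\end{theorem}

\begin{proof}
The ring $R$ is prime noetherian. Its opposite is a skew polynomial extension
of the opposite of $A$, so it is enough to treat a nonzero left reflexive
ideal $I$. The set $W=\{w\in Q(R)\mid Iw\sse R\}$ is an $R$-bimodule, and
$I=\{u\in Q(R)\mid uW\sse R\}$. Set $Q=Q(A)$ and $S=Q[x;\sigma,\delta]$, and
write $SI=Sf$ as in (\ref{monic}). Note that $fW\sse SIW\sse S$.

We first find the generator. Let $C=\{c\in Q\mid cf\in I\}$. Since $f\in SI$
is monic and $fA=Af$, this is a nonzero ideal of $A$. An element $c$ lies in
$C$ exactly when $cfW\sse R$; that is, when $cw\in A$ for each left-hand
coefficient $w$ of each element of $fW$. Thus $C$ is left reflexive, and so
$C=Aa=aA$ for some $a$. Set
\[
g=af\in I,\qquad M=Ig^{-1},\qquad N=gW.
\]
Then $gA=Ag$, and we have
\[
R\sse M=RMA\sse S,\qquad N=ANR\sse R,\qquad M\cap Q=A.
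\]
Also, $M=\{s\in Q(R)\mid sN\sse R\}$. We will show that $M=R$.

We claim that if $p$ is an atom of $A$ and $s\in M$ satisfies $sp\in R$, then
$s\in R$. Since $p^{-1}\notin M$, we have $N\not\sse pR$. Set $N'=N+pR$, and
let $L$ consist of $0$ and the leading left-hand coefficients of the elements
of $N'$. As $AN'R=N'$, the set $L$ is an ideal of $A$, and $p\in L$. Take an
element of $N\setminus pR$ and delete the terms whose coefficients lie in
$pA$. The result lies in $N'$; so $L\neq pA$. Now $sN'\sse R$. Write
$s=\sum_{i\leq d}x^is_i$, with $s_i\in Q$. If an element of $N'$ has leading
term $\ell x^m$, then its product with $s$ has $\sigma^d(s_d\ell)$ as
coefficient of $x^{d+m}$. Hence $s_dL\sse A$, and $s_d\in A$, by
Lemma~\ref{atoms}(ii). As $(s-x^ds_d)N'\sse R$, the same argument applies to
$s_{d-1}$, and so on. This proves the claim.

Let $M_d$ be the set of elements of $M$ of degree at most $d$, where
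$d\geq0$. It is an $A$-bimodule containing $1$. It is finitely generated on
the left, because $M_dg$ consists of elements of $R$ of bounded degree.
Therefore $E=\{c\in Q\mid M_dc\sse R\}$ is a nonzero ideal of $A$. By using
the right-hand coefficients of the elements of $M_d$, we see that $E$ is right
reflexive. So $E$ contains a product $p_1\cdots p_r$ of atoms. If $s\in M_d$,
then $sp_1\cdots p_r\in R$ and each $sp_1\cdots p_i$ lies in $M$. Applying the
claim $r$ times gives $s\in R$. Thus $M=R$; that is, $I=Rg$.

It remains to see that $g$ is normal. As $gx\in Rg$, we have
$\tau_g(x)=\mu x+c$ with $\mu,c\in A$ and $a=\mu\sigma(a)$. So
$Aa\sse\sigma(Aa)$, and the ascending chain condition forces equality. Hence
$\mu$ is a unit of $A$. Since $\tau_g(A)=A$, it follows that $\tau_g(R)=R$.
\end{proof}

\begin{corollary}\label{iterated}
Every iterated skew polynomial extension of a field is $v$-factorial. If it
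satisfies a polynomial identity, then it is a noetherian UFR.
\end{corollary}

\begin{proof}
The first statement follows by induction. For the second, use
Lemma~\ref{atoms}(iv) and the fact that a nonzero ideal of a prime PI ring
contains a nonzero central element, \cite[13.6.4]{mr}.
\end{proof}

The next lemma lets us look for normal elements in localisations and in large
subrings.

\begin{lemma}\label{produce}
Let $R$ be a $v$-factorial domain.\\
(i) If $u$ is a nonzero normal element of a two-sided Ore localisation
$T=R\cs^{-1}$, then $Tu\cap R$ is a nonzero principal ideal.\\
(ii) Let $R'$ be a subring such that $R$ is a finitely generated right
$R'$-module. If $0\neq b\in R'$ and $bR'\sse R'b$, then $Rb$ contains a
nonzero normal element of $R$.
\end{lemma}

\begin{proof}
(i) Let $t_1u,\dots,t_mu$ generate the nonzero ideal $Tu\cap R$ on the left,
and choose $s\in\cs$ with all $t_is\in R$. Then
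$Tu\cap R=\{r\in R\mid ru^{-1}s\in R\}$, which is left reflexive.

(ii) The set $J=\{r\in R\mid rRb^{-1}\sse R\}$ is a left reflexive ideal
contained in $Rb$. Write $R=\sum_{i=1}^m r_iR'$. By the Ore condition, there
is $r\neq0$ with all $rr_i\in Rb$. Then $rR\sse RbR'\sse Rb$; so $J\neq0$.
\end{proof}

\section{Inner derivations in triangular extensions}

We now show that the skew derivations which concern us are inner on the
quotient division ring. The inner $\sigma$-derivation $a\mapsto ca-\sigma(a)c$
is denoted by $\ad_\sigma(c)$.

\begin{definition}{\rm
Let $A_0=k$ and $A_j=A_{j-1}[x_j;\sigma_j,\delta_j]$ for $1\leq j\leq n$. An
automorphism of $A_j$ is {\em triangular} if it maps $A_i$ onto itself for
each $i\leq j$. We call $A_n$ a {\em triangular extension} if each $\sigma_j$
is triangular.}
\end{definition}

If $B$ is a domain, then an automorphism of $B[x;\rho,d]$ which maps $B$ onto
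itself sends $x$ to $\mu x+c$, with $\mu,c\in B$ and $\mu$ a unit, by
comparison of degrees. The units of $A_j$ are scalars. So $\sigma$ is
triangular exactly when $\sigma(x_i)\in k^*x_i+A_{i-1}$ for all $i$. The
elements lying in finite dimensional $\sigma$-stable subspaces form a
subalgebra, and it follows by induction that triangular automorphisms are
locally finite.

The relation $\sigma\delta=q\delta\sigma$ does not survive the reductions that
we need to make. We therefore prove a statement about all
$\sigma$-derivations. If $\delta$ is a $\sigma$-derivation of an algebra $B$,
then so is
\[
\Phi_\sigma(\delta)=\sigma\delta\sigma^{-1}-\delta,
\]
and $\Phi_\sigma(\ad_\sigma(c))=\ad_\sigma(\sigma(c)-c)$. Call the pair
$(\sigma,\delta)$ {\em tame} if $\Phi_\sigma^N(\delta)$ is inner for some
$N\geq0$, and call $\sigma$ {\em tame} if all pairs $(\sigma,\delta)$ are
tame. Replacing $\delta$ by $\Phi_\sigma^N(\delta)-\ad_\sigma(c)$ does not
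affect tameness.

\begin{lemma}\label{twist}
Let $\delta$ be a $\sigma$-derivation of $B$.\\
(i) If $u$ is a unit, then $u\delta$ is a $\tau_u\sigma$-derivation, and
$(\tau_u\sigma,u\delta)$ is tame if and only if $(\sigma,\delta)$ is.\\
(ii) If $B$ is simple and $\sigma$ moves a central element $\zeta$, then
$\delta$ is inner.
\end{lemma}

\begin{proof}
(i) The first assertion is immediate, as is
$u\ad_\sigma(c)=\ad_{\tau_u\sigma}(uc)$. Set
$\delta'=\sigma\delta\sigma^{-1}$ and $c=\delta'(u)u^{-1}$. The conjugate of
$u\delta$ by $\tau_u\sigma$ sends $b$ to
\[
u\sigma(u)\,\delta'(u^{-1}bu)\,u^{-1}=u\bigl(\delta'(b)-cb+\sigma(b)c\bigr).
\]
So $\Phi_{\tau_u\sigma}(u\delta)$ and $u\Phi_\sigma(\delta)$ differ by an
inner derivation, and the result follows.

(ii) Expanding $\delta(\zeta b)=\delta(b\zeta)$ gives
$(\zeta-\sigma(\zeta))\delta=\ad_\sigma(\delta(\zeta))$.
\end{proof}

\begin{lemma}\label{laurent}
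Let $B$ be a simple domain, $G$ a group of tame automorphisms of $B$, and
$\rho\in G$. Grade $T=B[z^{\pm1};\rho]$ by degree in $z$. Let $\sigma$ be a
graded automorphism of $T$ with $\sigma|_B\in G$, and let $\delta$ be a
$\sigma$-derivation of $T$ which is homogeneous of degree $m$. Then
$\Phi_\sigma^N(\delta)=\ad_\sigma(bz^m)$ for some $N\geq0$ and $b\in B$.
\end{lemma}

\begin{proof}
It is enough to show that $(\sigma,\delta)$ is tame, since we may then take
components of degree $m$. By Lemma~\ref{twist}(i), with $u=z^{-m}$, we may
assume that $m=0$. Then $\delta(B)\sse B$. As $\sigma|_B$ is tame, we may
further assume that $\delta(B)=0$. Write $\delta(z)=ez$, with $e\in B$.
Applying $\delta$ to $zb=\rho(b)z$ shows that $eb=\sigma(b)e$ for all
$b\in B$. If $e=0$, then $\delta=0$. Otherwise, $e$ is a unit, because $B$ is
simple. Lemma~\ref{twist}(i), with $u=e^{-1}$, then reduces us to the case
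where $\sigma|_B$ is the identity and $\delta(z)=z$. Now $\sigma\delta$ and
$\delta\sigma$ vanish on $B$ and both send $z$ to $\sigma(z)$; so
$\Phi_\sigma(\delta)=0$.
\end{proof}

Given a triangular extension $A_n$, we construct simple noetherian domains
$B_j$, with $A_j\sse B_j\sse Q(A_j)$. Set $B_0=k$ and
\[
S_j=B_{j-1}[x_j;\sigma_j,\delta_j],
\]
and let $B_j$ be the localisation of $S_j$ at all of its nonzero normal
elements. This ring is simple, by (\ref{monic}). Two observations show,
inductively, that the construction makes sense. First, a triangular
automorphism of $A_j$ maps $S_i$ and $B_i$ onto themselves for all $i\leq j$.
Secondly, let $\delta$ be a $\sigma$-derivation of an algebra containing
$B_j$, where $\sigma(B_j)=B_j$, and let $M$ be a $B_j$-subbimodule of that
algebra. Then
\begin{equation}\label{generate}
\delta(x_1),\dots,\delta(x_j)\in M\quad\Longrightarrow\quad\delta(B_j)\sse M.
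\end{equation}
This is because $\{b\in B_j\mid\delta(b)\in M\}$ is a subalgebra which
contains $u^{-1}$ whenever it contains a unit $u$ of $B_j$. In particular,
$\delta_{j+1}(B_j)\sse B_j$.

\begin{proposition}\label{tame}
Let $G_j$ be the group of automorphisms of $B_j$ which map $S_i$ and $B_i$
onto themselves for all $i\leq j$. Then each element of $G_j$ is tame.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write $B=B_{j-1}$ and
$S=S_j=B[x;\rho,d]$. Let $G$ be the group generated by $G_{j-1}$ and the inner
automorphisms of $B$. It contains $\rho$, and its elements are tame, by
induction and Lemma~\ref{twist}(i). We show that a pair $(\sigma,\delta)$ on
$B_j$ is tame whenever $\sigma(S)=S$, $\sigma(B)=B$ and $\sigma|_B\in G$.

Choose a monic normal element $f$ of $S$, as in (\ref{monic}), such that
$f\delta(x_i)\in S$ for all $i\leq j$. By passing to
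$(\tau_f\sigma,f\delta)$, we may assume that $f=1$. By (\ref{generate}), there
is then an integer $m\geq-1$ such that $\delta$ maps $S$ into itself and
raises degrees by at most $m$. The map $\sigma$ preserves degrees. So $\sigma$
and $\delta$ induce a graded automorphism and a skew derivation of degree $m$
on ${\rm gr}\,S=B[z;\rho]$, and these extend to $B[z^{\pm1};\rho]$. If
$m\geq0$, Lemma~\ref{laurent} shows that some
$\Phi_\sigma^N(\delta)-\ad_\sigma(bx^m)$ raises degrees by at most $m-1$. We
may therefore assume that $m=-1$; that is, $\delta(B)=0$ and
$e:=\delta(x)\in B$.

Applying $\delta$ to $xb=\rho(b)x+d(b)$ gives $eb=\sigma\rho(b)e$ for
$b\in B$. If $e=0$, then $\delta=0$. Otherwise $e$ is a unit, and
Lemma~\ref{twist}(i) allows us to assume that
\[
\sigma|_B=\rho^{-1},\qquad\delta(B)=0,\qquad\delta(x)=1.
\]
Write $\sigma(x)=\mu x+c$. Applying $\sigma$ to
$x\rho(b)=\rho^2(b)x+d\rho(b)$ shows that $\mu$ is central in $B$ and that
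\begin{equation}\label{conj}
\rho^{-1}d\rho=\mu d+\ad_\rho(c).
\end{equation}
If $\mu=1$, then $\sigma\delta$ and $\delta\sigma$ agree on $B$ and on $x$, so
that $\Phi_\sigma(\delta)=0$.

Suppose that $\mu\neq1$. Then $d$ is inner. Indeed, if $\rho$ moves a central
element of $B$, this is Lemma~\ref{twist}(ii). If not, (\ref{conj}) shows that
$\Phi_\rho^N(d)$ equals $(\mu^{-1}-1)^Nd$ modulo inner derivations, and we use
the tameness of $\rho$. After subtracting an element of $B$ from $x$, we may
thus assume that $d=0$. Then $\ad_\rho(c)=0$, by (\ref{conj}). If $c\neq0$,
then $c$ is a unit and $\rho=\tau_c$ fixes both $c$ and $\mu$. Whether or not
$c=0$, the element $z=x+(\mu-1)^{-1}c$ therefore satisfies
\[
zb=\rho(b)z\quad(b\in B),\qquad\sigma(z)=\mu z,\qquad\delta(z)=1.
\]
As $z$ is normal in $S$, we have $S\sse B[z^{\pm1};\rho]\sse B_j$. By
Lemma~\ref{laurent}, some $\Phi_\sigma^N(\delta)$ agrees with an inner
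derivation on $B[z^{\pm1};\rho]$, and hence on $B_j$.
\end{proof}

\begin{corollary}\label{inner}
Let $A$ be a triangular extension, $\sigma$ a triangular automorphism of $A$
and $\delta$ a $\sigma$-derivation with $\sigma\delta=q\delta\sigma$, where
$q\in k^*$ and $q\neq1$. Then $\delta=\ad_\sigma(c)$ for some $c\in Q(A)$ such
that $\sigma(c)=qc$.
\end{corollary}

\begin{proof}
Say $A=A_j$. The pair $(\sigma,\delta)$ extends to $B_j$, where it is tame,
and $\Phi_\sigma(\delta)=(q-1)\delta$. So $\delta=\ad_\sigma(c)$ for some
$c\in B_j$. The element $u=\sigma(c)-qc$ satisfies $\ad_\sigma(u)=0$.
Evaluating this at $u$ gives $\sigma(u)=u$. Now replace $c$ by
$c+(q-1)^{-1}u$.
\end{proof}

\section{Normal elements in $q$-skew extensions}

In this section we carry out the inductive step, by finding normal elements in
the prime ideals of $A[x;\sigma,\delta]$. We start with a known observation;
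see \cite[Proposition 6.20]{y}.

\begin{lemma}\label{graded}
Let $A$ be a domain graded by a torsionfree abelian group, and let $b$ be a
nonzero normal element, with $ba=\tau(a)b$ for $a\in A$. Then $\tau$ preserves
degrees, and each homogeneous component $b'$ of $b$ satisfies
$b'a=\tau(a)b'$.
\end{lemma}

\begin{proof}
Order the group, and take $a$ homogeneous. Comparing the highest and lowest
degrees in $ba=\tau(a)b$ shows that $\tau(a)$ is homogeneous, of the same
degree as $a$. Now compare components.
\end{proof}

\begin{hypothesis}\label{hyp1}
Let $A$ be a finitely generated $k$-algebra which is a $v$-factorial domain
with group of units $k^*$. Let $R=A[x;\sigma,\delta]$, where
$\sigma\delta=q\delta\sigma$ for some $q\in k^*$. Set $Q=Q(A)$ and
$S=Q[x;\sigma,\delta]$.
\end{hypothesis}

Under this hypothesis, $R$ is $v$-factorial. Any two nonzero normal elements
of $A$ commute up to a scalar, by Lemma~\ref{atoms}(iii). A nonzero prime $P$
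of $R$ with $P\cap A=0$ equals $SP\cap R$, and so is principal, by
(\ref{monic}) and Lemma~\ref{produce}(i).

By a {\em normal eigenvector} we mean a nonzero normal element $b$ of $A$ with
$\sigma(b)\in k^*b$. For such an element, $\tau_b$ commutes with $\sigma$, and
$b$ is normal in $R$ if and only if $\delta(b)\in bA$. We write
$[N]_q=1+q+\dots+q^{N-1}$.

\begin{lemma}\label{power}
Assume Hypothesis~\ref{hyp1}. Let $b$ be a normal eigenvector, with
$\sigma(b)=\lambda b$, and let $N\geq1$.\\
(i) Suppose that $b=p_1\cdots p_r$, where the $p_i$ are atoms and the ideals
$p_iA$ are distinct and form one $\sigma$-orbit. Then
\[
\delta(b^N)\equiv\lambda^{N-1}[N]_q\,b^{N-1}\delta(b)\pmod{b^NA}.
\]
(ii) If $[N]_q=0$, then $b^N$ is normal in $R$.
\end{lemma}

\begin{proof}
(i) Each $p_i$ is regular modulo the other $p_lA$, so that
$bA=\bigcap_ip_iA$. Set $\tau=\tau_b$ and $e=\delta(b)$; then
$\sigma(e)=q\lambda e$. We claim that $\tau^{-1}(e)\equiv q\lambda e$ modulo
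$bA$. This is clear if $e\in bA$. Otherwise, the eigenvector $e$ lies in none
of the $p_iA$. Applying $\delta$ to $ba=\tau(a)b$ gives
\[
ea\equiv\sigma\tau(a)e\pmod{bA}
\]
for all $a\in A$. Thus $e$ is normal, and so regular, in each of the prime
rings $A/p_iA$. Taking $a=e$ and cancelling, we get
$e\equiv\sigma\tau(e)=q\lambda\tau(e)$, which proves the claim. The result now
follows from
\[
\delta(b^N)=\sum_{i=0}^{N-1}(\lambda b)^{N-1-i}eb^i
=b^{N-1}\sum_{i=0}^{N-1}\lambda^{N-1-i}\tau^{-i}(e).
\]

(ii) Only finitely many principal primes contain $b$, and $\sigma$ permutes
them. If $b$ is not a unit, one orbit gives a factorisation $b=b_1b'$ into
normal eigenvectors, with $b_1$ as in (i). By noetherian induction, $b$ is a
scalar multiple of a product of elements $b_i$ of that kind. Each $b_i^N$ is
normal in $R$, by (i), and $b^N$ is a scalar multiple of their product.
\end{proof}

\begin{hypothesis}\label{hyp2}
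In addition to Hypothesis~\ref{hyp1}, suppose that $k$ is algebraically
closed, that $\sigma$ is locally finite and that $A$ is a noetherian UFR.
\end{hypothesis}

\begin{lemma}\label{eigen}
Assume Hypothesis~\ref{hyp2}, and let $b$ be a nonzero normal element of $A$.
Then $\sum_{i\geq0}\sigma^i(b)A$ contains a normal eigenvector. If $\sigma$ is
the identity on the centre of $Q$, then $bA$ contains a normal eigenvector.
\end{lemma}

\begin{proof}
We first show that some power $\sigma^m$, with $m\geq1$, commutes with
$\tau_b$. The generalised eigenspaces of $\sigma$ grade $A$ by a finitely
generated subgroup of $k^*$. So the semisimple and unipotent parts $\sigma_s$
and $\sigma_u$ of $\sigma$ are algebra automorphisms. Choose $m$ such that the
eigenvalues of $\sigma_s^m$ generate a torsionfree group. By
Lemma~\ref{graded}, $\tau_b$ commutes with $\sigma_s^m$. In positive
characteristic, $\sigma_u$ has finite order, and we replace $m$ by a multiple
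for which $\sigma_u^m=1$. In characteristic zero, $\sigma_u=\exp(D)$ for a
locally nilpotent derivation $D$. Then $\exp(tD)$ is an automorphism of the
polynomial ring $A[t]$, so that $\sum_it^iD^i(b)/i!$ is normal in $A[t]$. Its
constant term is $b$; so Lemma~\ref{graded} gives $D^i(b)a=\tau_b(a)D^i(b)$
for all $i$ and all $a\in A$. Hence
$\tau_b=\tau_{\sigma_u(b)}=\sigma_u\tau_b\sigma_u^{-1}$, as required.

Let $V$ be the span of the elements $\sigma^{mi}(b)$, for $i\geq0$. It is
finite dimensional, and $va=\tau_b(a)v$ for all $v\in V$ and $a\in A$. Choose
an eigenvector $v\in V$ for $\sigma^m$. Then
$v\sigma(v)\cdots\sigma^{m-1}(v)$ is a normal eigenvector, since its factors
commute up to scalars. Finally, $\zeta=\sigma^m(b)b^{-1}$ is central in $Q$.
If $\sigma$ fixes $\zeta$, then $V=k[\zeta]b$. In that case $\zeta$ is
algebraic over $k$, so that $V=kb$.
\end{proof}

We next treat inner derivations. As in \cite[Proposition 2.9]{llr}, a normal
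element of $A$ yields one of $R$ by way of a localisation.

\begin{proposition}\label{step-inner}
Assume Hypothesis~\ref{hyp2}. If $\delta=\ad_\sigma(c)$ for some $c\in Q$ with
$\sigma(c)=qc$, then $R$ is a noetherian UFR.
\end{proposition}

\begin{proof}
Set $z=x-c$, so that $S=Q[z;\sigma]$. By Lemma~\ref{produce}(i), $Sz\cap R$ is
generated by a normal element $g$ of $R$. Since $Sg=Sz$, we have $g=az$, with
$a,ac\in A$. The automorphism $\tau_g$ preserves $R$ and acts on $Q$ as
$\tau_a\sigma$. So it preserves $A=R\cap Q$, and $a$ is normal in $A$. The
leading coefficient $a\sigma(a)^{-1}$ of $\tau_g(x)$ is a unit of $A$. Thus
$a$ is a normal eigenvector, and $g^iz^{-i}\in k^*a^i$ for all $i\geq0$.

Suppose that some nonzero prime $P$ of $R$ contains no nonzero normal element
of $R$. Then $P\cap A\neq0$, and so $P$ contains a nonzero normal element $b$
of $A$. As $g\notin P$, we have $\tau_g^i(b)\in P$ for all $i\geq0$. Moreover,
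$\tau_g^i(b)A=\sigma^i(b)A$, by Lemma~\ref{atoms}(iii). By Lemma~\ref{eigen},
we may therefore assume that $b$ is a normal eigenvector.

Now $b$ is normal in the localisation $T=R[a^{-1}]=A[a^{-1}][z;\sigma]$. So
$bT\cap R$ is generated by a nonzero normal element $u$ of $R$. For some $N$
we have $ua^N\in bR\sse P$, and hence $a^N\in P$. Take $N$ minimal with
$a^N\in P$, and note that $N\geq1$. From $zc=qcz$ we obtain
\begin{equation}\label{weyl}
xz^{-N}-q^Nz^{-N}x=(1-q^N)z^{1-N}.
\end{equation}
If $q^N=1$, then $z^{-N}$ commutes with $x$ and so normalises $R$. Then
$a^N\in k^*g^Nz^{-N}$ is normal in $R$, a contradiction. If $q^N\neq1$,
multiply (\ref{weyl}) on the left by $g^N$. The left side then lies in
$Ra^N+a^NR\sse P$, while the right side is a nonzero scalar multiple of
$ga^{N-1}$. Hence $a^{N-1}\in P$, contradicting the choice of $N$. The result
follows from Lemma~\ref{atoms}(iv).
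\end{proof}

When $q=1$ in characteristic zero, $\delta$ need not be inner and
Lemma~\ref{power}(ii) does not apply. In this case we exponentiate $\delta$,
after adjoining a variable which absorbs $\sigma$.

\begin{lemma}\label{exp}
Assume Hypothesis~\ref{hyp2}, with $q=1$, with $k$ of characteristic zero and
with $\delta$ locally finite. If $b$ is a normal eigenvector, then $RbR$
contains a nonzero normal element of $R$.
\end{lemma}

\begin{proof}
Let $\sigma(b)=\lambda b$. Each $v\in k[\delta]b$ satisfies
$\sigma(v)=\lambda v$ and $\delta(v)=xv-\lambda vx$; so
$k[\delta]b\sse RbR$.

Let $\widehat A$ be the domain of formal series $\sum_{i\geq0}t^ia_i$, with
$a_i\in A$ and $at=t\sigma(a)$, and let $U$ be its subring of polynomials.
Since $\sigma$ and $\delta$ commute, we have
$\delta^l(aa')=\sum_i\binom{l}{i}\sigma^i\delta^{l-i}(a)\delta^i(a')$. Thus
\[
\phi(t)=t,\qquad\phi(a)=\sum_{i\geq0}t^i\delta^i(a)/i!
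\]
defines an automorphism of $\widehat A$, whose inverse is obtained from
$-\delta$ in the same way. Set $\ce=\bigoplus_{\alpha\in k}e^{\alpha t}U$. The
sum is direct because the series $t^ie^{\alpha t}$ are linearly independent
over $k$. For $u\in\ce$, let $\supp u$ be the set of $\alpha$ at which $u$ has
a nonzero component. If $\theta$ is a locally finite operator on $A$, and
$a=\sum a_\alpha$ is the decomposition of $a$ into generalised eigenvectors,
then
\begin{equation}\label{series}
\sum_it^i\theta^i(a)/i!=
\sum_\alpha e^{\alpha t}\sum_it^i(\theta-\alpha)^i(a_\alpha)/i!\ \in\ \ce.
\end{equation}
Taking $\theta=\gamma\sigma$, for $\gamma\in k$, gives
$ae^{\gamma t}\in\ce$; so $\ce$ is a subring. Taking $\theta=\pm\delta$ gives
$\phi(\ce)=\ce$. The element $b$ is normal in $\ce$, since
$be^{\gamma t}=e^{\lambda\gamma t}b$. Hence $\beta=\phi(b)$ is normal in
$\ce$. By (\ref{series}), $\Sigma=\supp\beta$ is the set of eigenvalues of
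$\delta$ on $k[\delta]b$.

First, suppose that $\Sigma=\{\alpha\}$. Then $\psi=e^{-\alpha t}\beta$ is
normal in $\ce$ and lies in $U$. Let $t^sb'$ be its leading term, so that
$b'\in k[\delta]b$ and $\delta(b')=\alpha b'$. Given $a\in A$, write
$\psi a=r\psi$, with $r\in\ce$. Comparing supports gives $r\in U$, and
comparing degrees gives $r\in A$. The coefficients of $t^s$ then show that
$b'a=\sigma^s(r)b'$. Also, $b'x=\lambda^{-1}(x-\alpha)b'$. Hence
$b'R\sse Rb'$, and Lemma~\ref{produce}(ii) finishes this case. Note that the
construction of $b'$ works for a normal eigenvector in any domain on which
$\sigma$ and $\delta$ commute and are locally finite.

Next, suppose that $|\Sigma|\geq2$. We claim that each eigenvalue $\mu$ of
$\sigma$ is a root of unity. Extend $\sigma$ to $\ce$ coefficientwise. Order
the additive group of $k$, and set $w(X)=\max X-\min X$ for finite nonempty
$X\sse k$. If $u,v\in\ce$ are nonzero and $\sigma(u)=\nu u$, then
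$ue^{\gamma t}=e^{\nu\gamma t}u$. Looking at extreme components, we get
\[
w(\supp uv)=w(\supp u)+w(\nu\supp v).
\]
Let $0\neq a\in A$ with $\sigma(a)=\mu a$, and write $\beta a=r\beta$ and
$a\beta=\beta r'$, with $r,r'\in\ce$. Since $\sigma(\beta)=\lambda\beta$, we
have $\sigma(r)=\mu r$. The two equations give
\[
w(\Sigma)=w(\supp r)+w(\mu\Sigma)\qquad\mbox{and}\qquad
w(\mu\Sigma)\geq w(\Sigma).
\]
So $\supp r$ is a single point $\gamma$, and $\Sigma=\gamma+\mu\Sigma$. An
affine map of $k$ which permutes a finite set with at least two elements has
finite order. This proves the claim.

The generalised eigenspaces $A^\mu$ of $\sigma$ thus grade $A$ by a finite
group. Set $A'=A^1$ and $R'=A'[x;\sigma,\delta]$. Each right ideal $A^\mu A$
is generated by finitely many elements of $A^\mu$, and these generate $A^\mu$
as a right $A'$-module. So $R$ is a finitely generated right $R'$-module. On
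$A'$, the map $\sigma$ is locally unipotent. Since multiplication intertwines
$\delta\otimes1+\sigma\otimes\delta$ with $\delta$, the generalised
eigenspaces of $\delta$ grade $A'$ by the additive group of $k$. Some power
$b^m$ lies in $A'$, and it is normal there because $\tau_b$ commutes with
$\sigma$. A nonzero homogeneous component of $b^m$ lies in
$k[\delta]b^m\sse RbR$, and is a normal eigenvector of $A'$, by
Lemma~\ref{graded}. The first case, applied to this component in $A'$, gives
$0\neq b'\in A'\cap RbR$ with $b'R'\sse R'b'$. Now use
Lemma~\ref{produce}(ii).
\end{proof}

\begin{proposition}\label{step}
Assume Hypothesis~\ref{hyp2}. Suppose either that $[N]_q=0$ for some $N\geq1$,
or that $q=1$, $k$ has characteristic zero and $\delta$ is locally finite.
Then $R$ is a noetherian UFR.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ moves a central element $\zeta$ of $Q$. Then
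$\delta=\ad_\sigma(c)$ for some $c\in Q$, by Lemma~\ref{twist}(ii). Evaluating
$\ad_\sigma(\sigma(c)-qc)=0$ at $\zeta$ gives $\sigma(c)=qc$; so
Proposition~\ref{step-inner} applies.

Suppose that $\sigma$ is the identity on the centre of $Q$, and let $P$ be a
nonzero prime of $R$. If $P\cap A=0$, then $P$ is principal. Otherwise, $P$
contains a nonzero normal element of $A$, and hence a normal eigenvector, by
Lemma~\ref{eigen}. By Lemma~\ref{power}(ii) or Lemma~\ref{exp}, it contains a
nonzero normal element of $R$. Now use Lemma~\ref{atoms}(iv).
\end{proof}

\section{Triangular $q$-skew extensions}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R=k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$ be a
triangular extension over any field $k$, and suppose that
$\sigma_j\delta_j=q_j\delta_j\sigma_j$, with $q_j\in k^*$, for each $j$. If
$k$ has characteristic zero, suppose also that $\delta_j$ is locally finite
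whenever $q_j=1$. Then $R$ is a noetherian UFR.
\end{theorem}

\begin{proof}
Assume first that $k$ is algebraically closed. We show by induction that each
$A_j$ is a noetherian UFR; this is clear for $A_1=k[x_1]$. If it holds for
$A_{j-1}$, then $A_j=A_{j-1}[x_j;\sigma_j,\delta_j]$ satisfies
Hypothesis~\ref{hyp2}, by Corollary~\ref{iterated}. When $q_j\neq1$, apply
Corollary~\ref{inner} and Proposition~\ref{step-inner}. When $q_j=1$, apply
Proposition~\ref{step}, taking $N$ to be the characteristic of $k$ if this is
positive.

In general, $\overline R=R\otimes_k\overline k$ satisfies the hypotheses over
the algebraic closure $\overline k$. Let $I$ be a nonzero ideal of $R$. Then
$I\otimes\overline k$ contains a nonzero normal element $u$ of $\overline R$,
and $J=R\cap\overline Ru$ is an ideal of $R$ contained in $I$. The ring
$Q(R)\otimes\overline k$ is a localisation of the domain $\overline R$, and it
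is a union of subrings of finite dimension over $Q(R)$. So it is a division
ring. Write $u^{-1}=\sum_iw_i\otimes\kappa_i$, with $w_i\in Q(R)$ and the
$\kappa_i$ linearly independent over $k$. Then
$J=\{r\in R\mid rw_i\in R\mbox{ for all }i\}$. This ideal is nonzero and left
reflexive, and so it is principal, by Corollary~\ref{iterated}. The result
follows from Lemma~\ref{atoms}(iv).
\end{proof}

For the definitions of the named algebras in the next corollary, and their
presentations as iterated skew polynomial extensions, see \cite{g2}.

\begin{corollary}\label{list}
Over any field, the following algebras are noetherian UFRs:
\begin{itemize}
\item Every iterated skew polynomial extension with $\sigma_j(x_i)\in k^*x_i$
and $\sigma_j\delta_j=q_j\delta_j\sigma_j$, in which each $q_j\neq1$. This
class contains all CGL extensions.
\item Every iterated skew polynomial extension with $\sigma_j(x_i)\in k^*x_i$
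and $\sigma_j\delta_j=q_j\delta_j\sigma_j$, in which each $\delta_j$ is
locally nilpotent.
\item The algebras of quantum matrices $\co_q(M_{m,n})$ and
$\co_{\lambda,{\bf p}}(M_{m,n}(k))$, and the quantized Weyl algebras
$A_n^{Q,\Gamma}(k)$, for all nonzero values of the parameters.
\end{itemize}
\end{corollary}

\begin{proof}
The first two items are special cases of the theorem. In the standard
presentations of the remaining algebras, the relation
$\sigma_j\delta_j=q_j\delta_j\sigma_j$ holds on the generators, and
$\delta_j^2$ kills the generators. So they fall under the second item, by
\cite[Lemma 3.9]{llr}.
\end{proof}

The following examples, all with $k=\mc$ and $n=3$, show that no hypothesis of
Theorem~\ref{main} can be omitted. Each is $v$-factorial but is not a
noetherian UFR.

\begin{example}{\rm
(Triangularity.) Let $R=\mc[x_1,x_2][x_3;\sigma]$, where $\sigma(x_1)=x_2$ and
$\sigma(x_2)=x_1+x_2^2$. Suppose that the prime $\langle x_1,x_2\rangle$
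contains a nonzero normal element. By Lemma~\ref{graded}, it contains one of
the form $bx_3^i$, where $b\in\mc[x_1,x_2]$ vanishes at the origin. Then
$\sigma(b)\in\mc^*b$. This is impossible, because a H\'enon map has no
invariant algebraic curve, \cite[Proposition 4.2]{bs}.}
\end{example}

\begin{example}{\rm
(The $q$-skew condition.) Let $r\in\mc^*$ be a non root of unity, and let $R$
be defined by
\[
x_2x_1=rx_1x_2,\qquad x_3x_1=r^{-1}x_1x_3,\qquad x_3x_2=x_2x_3+x_1-1.
\]
The automorphisms are diagonal and the derivations are locally nilpotent. This
is the generalized down-up algebra $L(h-1,r,1,0)$, which is not a noetherian
UFR, by \cite[Theorem B]{llo}.}
\end{example}

\begin{example}{\rm
(Local finiteness.) Let $R=\mc[x_1,x_2][x_3;D]$, where $D(x_1)=x_1x_2$ and
$D(x_2)=x_1-1$. Since $\mc(x_1,x_2)[x_3;D]$ is simple, each nonzero normal
element $b$ of $R$ lies in $\mc[x_1,x_2]$, and it divides $D(b)$. If the prime
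$\langle x_1-1,x_2\rangle$ contained such an element, there would be an
irreducible $D$-invariant curve $C$ through $(1,0)$. Now $D$ induces a nonzero
derivation of $\mc(C)$, and $D(x_1)/x_1=D(x_1-x_2^2/2)$. So $dx_1/x_1$ is
exact on $C$. Its residues vanish, and hence $x_1$ is constant on $C$. Then
$x_1=1$ and $x_2=D(x_1)=0$ on $C$, which is absurd.}
\end{example}

\section{Completely prime height one primes}

In this section we decide when the conclusion of Theorem~\ref{main} can be
strengthened from UFR to UFD, for a class which contains all CGL extensions.

\begin{hypothesis}\label{hyp3}
Let $R=A_n$ be an iterated skew polynomial extension of $k$ in which
$\sigma_j(x_i)=\lambda_{ji}x_i$ for $i<j$, and
$\sigma_j\delta_j=q_j\delta_j\sigma_j$ with $q_j\in k^*$. Suppose that $q_j$
is not a root of unity whenever $\delta_j\neq0$. Set $\lambda_{jj}=1$ and
$\lambda_{ij}=\lambda_{ji}^{-1}$, and let $\Gamma$ be the subgroup of
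$(k^*)^n$ generated by the rows $(\lambda_{j1},\dots,\lambda_{jn})$.
\end{hypothesis}

For CGL extensions, the next lemma goes back to Cauchon, \cite{c}; see also
\cite{gy}. The approach without local nilpotence is that of Jordan, \cite{j}.
We include the short argument.

\begin{lemma}\label{torus}
Assume Hypothesis~\ref{hyp3}. There are quantum tori $T_0=k$ and
$T_j=T_{j-1}[z_j^{\pm1};\sigma_j]$, with $z_j\in x_j+T_{j-1}$ and
$z_jz_i=\lambda_{ji}z_iz_j$, such that $T_j$ is obtained from $A_j$ by
finitely many successive Ore localisations.
\end{lemma}

\begin{proof}
We construct the $z_j$ inductively, with the extra property that each diagonal
automorphism of $A_j$ multiplies $z_i$ and $x_i$ by the same scalar, for
$i\leq j$. Then the scalar multiples of the powers of $z_i$ form an Ore set in
$T_{i-1}[z_i;\sigma_i]$ which is stable under the later $\sigma_l$. So we may
invert $z_1,\dots,z_{j-1}$ in turn, and pass from $A_j$ to
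$T_{j-1}[x_j;\sigma_j,\delta_j]$. If $\delta_j=0$, set $z_j=x_j$.

Otherwise, drop the index $j$ from $\sigma_j,\delta_j,q_j$, and let $\delta'$
be a nonzero homogeneous component of $\delta$ for the $\mz^{j-1}$-grading of
$T_{j-1}$. Let $y$ be a monomial of the same degree as $\delta'$. Then
$\sigma(y)=qy$, and $\delta'(v)\in kyv$ for each monomial $v$; say
$\delta'(y)=\kappa y^2$. Applying $\delta'$ to the commutation relation
between $y$ and $v$ gives $(1-q)\delta'(v)=\kappa(yv-\sigma(v)y)$. Summing
over the finitely many components, we get $\delta=\ad_\sigma(c)$, with
$c\in T_{j-1}$ and $\sigma(c)=qc$. Such a $c$ is unique, since
$\ad_\sigma(u)=0$ implies $\sigma(u)=u$. A diagonal automorphism $\varphi$ of
$A_j$, with $\varphi(x_j)=\mu x_j$, commutes with $\sigma$ and satisfies
$\varphi\delta\varphi^{-1}=\mu\delta$. Hence $\varphi(c)=\mu c$, and we may
take $z_j=x_j-c$.
\end{proof}

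\begin{lemma}\label{monomial}
Assume Hypothesis~\ref{hyp3}. If an atom $p$ of $A_j$ is a unit of $T_j$, then
$pA_j$ is completely prime.
\end{lemma}

\begin{proof}
We use induction on $j$; there is nothing to prove for $j=0$. Write
$A=A_{j-1}$, $A_j=A[x;\sigma,\delta]$ and $S=Q(A)[z_j;\sigma]$. The units of a
quantum torus are scalar multiples of monomials. Let $m\geq0$ be the exponent
of $z_j$ in $p$. If $m>0$, then $pA_j\cap A=0$ and $Sp=Sz_j^m$ is prime. So
$m=1$, and $A_j/pA_j$ embeds in $Q(A)$.

If $m=0$, then $p$ is a normal eigenvector of $A$ with $\delta(p)\in pA$.
Write $p=b^Nb'$, where $b$ is an atom of $A$, $N\geq1$ and $b'\notin bA$. Then
$b$ is a unit of $T_{j-1}$. So it is a normal eigenvector, and $bA$ is
completely prime, by induction. We claim that $\delta(b)\in bA$, and may assume
that $\delta\neq0$. From $\delta(p)\in pA$ we get $\delta(b^N)b'\in b^NA$. So
$[N]_{q_j}\delta(b)b'\in bA$, by Lemma~\ref{power}(i), and the claim follows.
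Thus $b$ is normal in $A_j$, and $pA_j=bA_j$, because $p$ is an atom. Finally,
$A_j/bA_j\cong(A/bA)[x;\sigma,\delta]$ is a domain.
\end{proof}

\begin{theorem}\label{ufd}
Assume Hypothesis~\ref{hyp3}. Then $R$ is a noetherian UFD if and only if
$\Gamma$ is torsionfree.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $R$ is a noetherian UFR. Set $T=T_n$. The height one
primes of $T$ are the ideals $pT$, where $p$ is an atom of $R$ which is not a
unit of $T$. Such an ideal is completely prime if and only if $pR$ is. By
Lemma~\ref{monomial}, $R$ is therefore a noetherian UFD exactly when all
height one primes of $T$ are completely prime. We identify $\Gamma$ with the
group of automorphisms $\tau_y$ of $T$, where $y$ runs over the monomials.
Then $T$ is graded by $\Gamma$, with components $Zy$, where $Z$ is the centre
of $T$.

Suppose that $\Gamma$ is torsionfree. Each prime $P$ of a quantum torus is
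generated by $P\cap Z$, by \cite[Corollary II.3.9]{bg}. So $T/P$ is graded by
the orderable group $\Gamma$, and each component is generated by a unit over
the central domain $Z/(P\cap Z)$. Hence $T/P$ is a domain.

Conversely, suppose that the height one primes of $T$ are completely prime,
and let $y$ be a nonscalar monomial with $y^\ell$ central for some
$\ell\geq1$. The primes minimal over $y^\ell-1$ have height one, by the
principal ideal theorem, \cite[4.1.11]{mr}. So $(y-1)v=p_1\cdots p_r$ for some
$v\in T$ and some nonzero normal elements $p_i$ generating completely prime
ideals. Now $p_1$ divides one of the two factors on the left. Cancelling it
gives an equation of the same form with $r-1$ factors on the right. By
induction, $y-1$ is a product of normal elements and a unit, and so is normal.
By Lemma~\ref{graded}, its components $y$ and $-1$ induce the same
automorphism. Thus $y$ is central, and $\Gamma$ is torsionfree.
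\end{proof}

If the $\lambda_{ji}$ generate a torsionfree group, then $\Gamma$ is
torsionfree, and we recover \cite[Theorem 3.7]{llr}. The converse fails: for
$k={\mathbb Q}$, $n=3$ and
$(\lambda_{21},\lambda_{31},\lambda_{32})=(-1,2,3)$, we have
$\Gamma\cong\mz^3$.

\section{Quantum grassmannians are UFR for every $q$}

Let $\gqmn$, with $m<n$, be the subalgebra of $\co_q(M_{m,n})$ generated by
the maximal quantum minors $[j_1,\dots,j_m]$. It is shown in \cite{llr} that
$\gqmn$ is a noetherian UFD when $q$ is not a root of unity. With
Theorem~\ref{main} available, the dehomogenisation argument used there applies
to all values of $q$.

\begin{theorem}
For every field $k$ and every $q\in k^*$, the quantum grassmannian $\gqmn$ is
a noetherian UFR.
\end{theorem}

\begin{proof}
Set $G=\gqmn$ and $u=[n-m+1,\dots,n]$. The following facts are proved in
\cite[Sections 1 and 4]{klr} for arbitrary nonzero $q$. The algebra $G$ is a
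noetherian domain in which $u$ is normal. There is an isomorphism
${\mathcal G}_{q^{-1}}(m,n)\cong G$ sending $[1,\dots,m]$ to $u$. Finally,
\[
G[u^{-1}]\cong\co_q(M_{m,n-m})[y^{\pm1};\phi],\qquad
\mbox{where }\phi(x_{ij})=q^{-1}x_{ij}.
\]
By Corollary~\ref{list}, $\co_q(M_{m,n-m})[y;\phi]$ is a noetherian UFR, and
hence so is its localisation $G[u^{-1}]$. The factor of a quantum grassmannian
by $[1,\dots,m]$ is a quantum Schubert variety, and these are domains, by
\cite[Section 3]{lr}. So $uG$ is completely prime. By the noncommutative
Nagata lemma, \cite[Lemma 1.4]{llr}, a prime noetherian ring is a noetherian
UFR if it becomes one on inverting a normal element which generates a
completely prime ideal. This gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akmu} G Q Abbasi, S Kobayashi, H Marubayashi and A Ueda,
{\em Non commutative unique factorization rings}, Comm. Algebra 19 (1991),
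167--198.

\bibitem{am} Y Ait Mohamed, {\em Section ideals and ramification of Ore
extensions}, arXiv:2612.13493.

\bibitem{bs} E Bedford and J Smillie, {\em Polynomial diffeomorphisms of
$\mc^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. 103
(1991), 69--99.

\bibitem{bg} K A Brown and K R Goodearl, {\em Lectures on algebraic quantum
groups}, Birkh\"auser, Basel, 2002.

\bibitem{c} G Cauchon, {\em Effacement des d\'erivations et spectres premiers
des alg\`ebres quantiques}, J. Algebra 260 (2003), 476--518.

\bibitem{cha} M Chamarie, {\em Anneaux de Krull non commutatifs}, Th\`ese,
Universit\'e Lyon I, 1981.

\bibitem{ch} A W Chatters, {\em Non-commutative unique factorization domains},
Math. Proc. Cambridge Philos. Soc. 95 (1984), 49--54.

\bibitem{cj} A W Chatters and D A Jordan, {\em Non-commutative unique
factorisation rings}, J. London Math. Soc. (2) 33 (1986), 22--32.

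\bibitem{cf} W Cortes and M Ferrero, {\em Principal ideals in Ore extensions},
Math. J. Okayama Univ. 46 (2004), 77--84.

\bibitem{g1} K R Goodearl, {\em Prime ideals in skew polynomial rings and
quantized Weyl algebras}, J. Algebra 150 (1992), 324--377.

\bibitem{g2} K R Goodearl, {\em Prime spectra of quantized coordinate rings},
arXiv:math/9903091.

\bibitem{gy} K R Goodearl and M T Yakimov, {\em From quantum Ore extensions to
quantum tori via noncommutative UFDs}, Adv. Math. 300 (2016), 672--716.

\bibitem{h} H Haynal, {\em PI degree parity in $q$-skew polynomial rings},
arXiv:0704.0846.

\bibitem{j} D A Jordan, {\em Skew derivations of quantum tori and quantum
spaces}, arXiv:2405.10848.

\bibitem{klr} A C Kelly, T H Lenagan and L Rigal, {\em Ring theoretic
properties of quantum grassmannians}, J. Algebra Appl. 3 (2004), 9--30.

\bibitem{ll} S Launois and T H Lenagan, {\em Quantised coordinate rings of
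semisimple groups are unique factorisation domains}, Bull. London Math. Soc.
39 (2007), 439--446.

\bibitem{llr} S Launois, T H Lenagan and L Rigal, {\em Quantum unique
factorisation domains}, J. London Math. Soc. (2) 74 (2006), 321--340;
numbering as in arXiv:math/0501545.

\bibitem{llo} S Launois and S A Lopes, {\em Classification of factorial
generalized down-up algebras}, arXiv:1208.4833.

\bibitem{llro} S Launois, S A Lopes and A Rogers, {\em A deleting derivations
algorithm for quantum nilpotent algebras at roots of unity}, arXiv:2304.02151.

\bibitem{lr} T H Lenagan and L Rigal, {\em Quantum analogues of Schubert
varieties in the grassmannian}, Glasgow Math. J. 50 (2008), 55--70.

\bibitem{mr} J C McConnell and J C Robson, {\em Noncommutative noetherian
rings}, Wiley, Chichester, 1987.

\bibitem{y} M Yakimov, {\em On the spectra of quantum groups}, Mem. Amer.
Math. Soc. 229 (2014), no. 1078.

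\end{thebibliography}

\end{document}
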